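\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[top=1.5in, bottom=1.5in, left=1.25in, right=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{priorResults}{Theorem}
\renewcommand{\thepriorResults}{\Alph{priorResults}}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}

\title[Bilinear ergodic averages beyond duality]{Bilinear Polynomial Ergodic Averages\\ beyond the Duality Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be an integer polynomial of degree at least two, and let $A_N(f,g)$ be the average of $f(T^nx)\,g(T^{P(n)}x)$ over $1\le n\le N$, for a measure preserving map $T$. We prove maximal inequalities and almost everywhere convergence in explicit ranges where the product $fg$ need not be integrable. For quadratic $P$,
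\begin{equation*}
\bigl\lVert \sup_N |A_N(f,g)|\bigr\rVert_r\lesssim \norm f_{p_1}\norm g_{p_2},\qquad 1<p_1,p_2<\infty,\quad \tfrac1r=\tfrac1{p_1}+\tfrac1{p_2}<\tfrac32 .
\end{equation*}
Krause, Mirek and Tao proved this for $r\ge1$, and for $(p_1,p_2)$ close to $(2,2)$. For every $P$ we show that, up to the boundary, the maximal inequality holds exactly when the individual averages on $\Z$ are uniformly bounded. The proof adapts the High/Low argument by which Kesler and Lacey obtained $\ell^p$-improving inequalities for discrete spheres.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the pointwise behavior of bilinear polynomial ergodic averages of rough functions. Let $T$ be an invertible measure preserving map of a $\sigma$-finite space $X$, and let $P\in\Z[n]$ have degree $k\ge2$. Set
\begin{equation*}
A_N(f,g)(x)=\frac1N\sum_{n=1}^N f(T^nx)\,g(T^{P(n)}x).
\end{equation*}
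The case $P(n)=n^2$ is that of Furstenberg and Weiss \cite{FW}, who proved convergence in norm. We take $f\in L^{p_1}$ and $g\in L^{p_2}$, and always write $\frac1r=\frac1{p_1}+\frac1{p_2}$.

For one function, every exponent above one is allowed.

\begin{priorResults}[Bourgain \cite{B89}]\label{t:B}
For $g\in L^p(X)$ and $1<p<\infty$, the averages $A_N(1,g)$ converge almost everywhere, and their maximal function is in $L^p(X)$.
\end{priorResults}

For two functions, the fundamental result is more recent. It rests on the inverse theorems of Peluse and Prendiville \cite{PP} and Peluse \cite{P}.

\begin{priorResults}[Krause, Mirek, Tao \cite{KMT}]\label{t:KMT}
Let $1<p_1,p_2<\infty$ and $r\ge1$. Then $A_N(f,g)$ converges almost everywhere, and
\begin{equation}\label{e:max}
\bigl\lVert \sup_N|A_N(f,g)|\bigr\rVert_r\lesssim\norm f_{p_1}\norm g_{p_2}.
\end{equation}
The same holds for $(p_1,p_2)$ in a small neighborhood of $(2,2)$.
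\end{priorResults}

Beyond the duality line $r=1$ the triangle inequality fails in $L^r$, and even the uniform boundedness of single averages is an arithmetic question. In \cite[\S11]{KMT} it is deduced from the $\ell^p$-improving inequalities of Han, Kova\v c, Lacey, Madrid and Yang \cite{HKLMY}. The result is that single averages are uniformly bounded when $(\frac1{p_1},\frac1{p_2})$ lies in the open quadrilateral
\begin{equation*}
\mathbf Q(\gamma)\quad\text{with vertices}\quad (0,0),\ (1,0),\ (\gamma,\gamma),\ (0,1).
\end{equation*}
Here $\gamma=\frac23$ for $k=2$, and $\gamma=\frac12+\frac1{2k(k+1)}$ for $k\ge3$. That paper leaves open whether the maximal inequality and the pointwise theorem hold throughout this region. To our knowledge, the neighborhood in Theorem~\ref{t:KMT} has remained the best result with $r<1$. On the real line, the analogous maximal function has been treated below $r=1$ by Li and Xiao \cite{LX}.

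We answer this question, and in a stronger form. From now on, the index $N$ in $B_N$ is a power of two. For functions on $\Z$, set
\begin{equation*}
B_N(f,g)(x)=\frac1N\sum_{N/2<n\le N}f(x-n)\,g(x-P(n)),\qquad B_*(f,g)=\sup_N|B_N(f,g)|.
\end{equation*}
Let $\mathbf S_P$ be the set of $(\frac1{p_1},\frac1{p_2})\in(0,1)^2$ for which the $B_N$ map $\ell^{p_1}\times\ell^{p_2}$ to $\ell^r$ uniformly in $N$. Let $\mathbf M_P$ be the set for which $B_*$ does so. Trivially $\mathbf M_P\subset\mathbf S_P$.

\begin{theorem}\label{t:same}
For every $P$ of degree at least two, $\mathbf M_P$ and $\mathbf S_P$ have the same interior.
\end{theorem}

Our second theorem enlarges the known part of $\mathbf S_P$ in every degree. Put
\begin{equation*}
\sigma_k=\max\Bigl\{2^{1-k},\frac1{k(k-1)}\Bigr\},\qquad \gamma_k=\frac1{2-2\sigma_k}.
\end{equation*}
For $k\ge3$ let $\mathbf R_k=\mathbf Q(\gamma_k)$, and let $\mathbf R_2$ be the open pentagon
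\begin{equation*}
\mathbf R_2=\bigl\{(\tfrac1{p_1},\tfrac1{p_2})\in(0,1)^2\;:\;\tfrac1{p_1}+\tfrac1{p_2}<\tfrac32\bigr\}.
\end{equation*}

\begin{theorem}\label{t:single}
If $P$ has degree $k\ge2$, then $\mathbf R_k\subset\mathbf S_P$.
\end{theorem}

For instance $\gamma_3=\frac23$, where the earlier value was $\frac{13}{24}$. The two theorems combine to give the ergodic statement. (See Figure~\ref{f:R}.)

\begin{corollary}\label{c:ergodic}
Let $(\frac1{p_1},\frac1{p_2})$ be in $\mathbf R_k$, or more generally in the interior of $\mathbf S_P$. Then \eqref{e:max} holds, and $A_N(f,g)$ converges almost everywhere for all $f\in L^{p_1}(X)$ and $g\in L^{p_2}(X)$.
\end{corollary}

Thus the Furstenberg--Weiss averages converge if both functions are in $L^p$ with $\frac43<p<\infty$. They also converge if one is in $L^2$ and the other is in any $L^p$ with $1<p<\infty$. We do not settle whether all $p_1,p_2>1$ are allowed for $P(n)=n^2$.

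\begin{figure}
\begin{tikzpicture}[scale=4.2]
\fill[gray!15] (0,0)--(1,0)--(1,.5)--(.5,1)--(0,1)--cycle;
\draw[->] (-.08,0)--(1.2,0) node[below] {$1/p_1$};
\draw[->] (0,-.08)--(0,1.2) node[left] {$1/p_2$};
\draw (1,0) node[below] {$1$}--(1,.5) node[right] {$(1,\frac12)$}--(.5,1) node[above] {$(\frac12,1)$}--(0,1) node[left] {$1$};
\draw[dashed] (1,0)--(0,1);
\draw[dotted,thick] (1,0)--(.667,.667)--(0,1);
\draw (.5,.5) circle (.03);
\draw (.28,.28) node {$\mathbf R_2$};
\end{tikzpicture}
\caption{The shaded pentagon is the range of Corollary~\ref{c:ergodic} for quadratic $P$. Theorem~\ref{t:KMT} covers the part below the dashed line, and a small disc. The dotted lines bound $\mathbf Q(\frac23)$, where single averages were known to be bounded.}
\label{f:R}
\end{figure}

The method is that of Kesler and Lacey \cite{KL}, who build on Bourgain \cite{B85} and Ionescu \cite{I}. One splits the operator at a free height $Q$. The Low part is estimated at the target exponents, the High part is estimated on $\ell^2$, and $Q$ is optimized for indicator functions. Theorem~\ref{t:single} uses this on a single scale. For Theorem~\ref{t:same}, the point is that the Low part of the maximal function costs only $Q^\epsilon$ at the midpoint of any point of $\mathbf M_P$ and any point of $\mathbf S_P$. This can be iterated, in the manner of Nagel, Stein and Wainger \cite{NSW}.

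The decomposition is in \S\ref{s:decompose}. Its general shape, the comparison with an average at one small scale, and the chaining argument are adapted from \cite{KMT}; chaining of this kind goes back to \cite{B89}. The proofs are in \S\ref{s:proof}, and \S\ref{s:complements} discusses sharpness.

\section{Decomposition}\label{s:decompose}

We write $e(x)=e^{2\pi ix}$ and $\widehat f(\xi)=\sum_xf(x)e(-\xi x)$. The Hardy--Littlewood maximal function on $\Z$ is $Mf$, and $\langle h\rangle_J$ is the mean of $h$ over an interval $J$. Implied constants may depend on $P$, the exponents and $\epsilon$. It is enough to consider finitely supported $f$ and $g$.

Let $\Theta_Q\subset\mathbb R/\Z$ be the set of fractions with denominator at most $Q$. It has at most $Q^2$ elements, and they are $Q^{-2}$ separated. For a compactly supported symbol $m$ on $\mathbb R$, with inverse Fourier transform $\check m$, define
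\begin{gather*}
f_\theta[m](x)=\sum_{y\in\Z}\check m(x-y)e(-\theta y)f(y),\qquad x\in\mathbb R,\\
\Pi_Q[m]f(x)=\sum_{\theta\in\Theta_Q}e(\theta x)f_\theta[m](x),\qquad x\in\Z .
\end{gather*}
So $\Pi_Q[m]$ has multiplier $\sum_\theta m(\xi-\theta)$. We write $f[m]$ for the vector $(f_\theta[m])_{\theta\in\Theta_Q}$, and $|\cdot|$ for the Euclidean norm of such a vector.

We quote two results of Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}. The first is their multilinear Weyl inequality, which sharpens \cite[Theorem 5.12]{KMT}. They state it for coordinate shifts on $\Z^2$. The form below follows by applying theirs to $f(x_1+x_2)$ and $g(x_1+x_2)$, cut off to a long interval in $x_2$ and in $x_1$ respectively.

\begin{lemma}[\cite{KMPWW}]\label{l:Weyl}
There is $0<c<1$, depending on $P$, with this property. Let $1\le Q\le N$. Suppose that $\widehat f$ vanishes within distance $Q/N$ of $\Theta_Q$, or that $\widehat g$ vanishes within distance $Q/N^k$ of $\Theta_Q$. Then $\norm{B_N(f,g)}_1\lesssim Q^{-c}\norm f_2\norm g_2$.
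\end{lemma}

The second is their version of the Ionescu--Wainger theorem \cite{IW}, combined with the Mikhlin multiplier theorem.

\begin{lemma}[\cite{KMPWW}]\label{l:IW}
For $1<p<\infty$ there is $C_p$ so that, for large $Q$, all $\epsilon>0$, and smooth $m$ supported in $|\xi|\le Q^{-C_p}$,
\begin{equation*}
\norm{\Pi_Q[m]}_{p\to p}\lesssim Q^\epsilon\sup_\xi\bigl(|m(\xi)|+|\xi m'(\xi)|\bigr).
\end{equation*}
\end{lemma}

Fix $1<p_1,p_2<\infty$, and an integer $A\ge 50k+C_{p_1}+C_{p_2}$. Let $Q$ be a large power of two, and set
\begin{equation*}
u=Q^5,\qquad v=Q^{10},\qquad N_0=Q^{20},\qquad \Lambda=Q^{40k}.
\end{equation*}
Take a smooth $\eta$ with $\one_{[-1/2,1/2]}\le\eta\le\one_{[-1,1]}$, and put $d_1=1$, $d_2=k$. For $N\ge Q^A$ and $j=1,2$, we use a wide, a low and a high cutoff,
\begin{equation*}
w_j(\xi)=\eta(N^{d_j}\xi/u),\qquad l_j(\xi)=\eta(vN^{d_j}\xi),\qquad h_j=w_j-l_j .
\end{equation*}
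Their dependence on $N$ is suppressed. The operators $\Pi_Q[w_j]$, $\Pi_Q[l_j]$, $\Pi_Q[h_j]$ are denoted by $W_j$, $L_j$, $H_j$. Sums and suprema involving these objects run over $N\ge Q^A$. The `main' term is
\begin{equation}\label{e:T}
T^Q_N(f,g)=\begin{cases}B_N(W_1f,W_2g),&N\ge Q^A,\\ B_N(f,g),&N<Q^A.\end{cases}
\end{equation}
For $N\ge Q^A$ it splits as
\begin{equation}\label{e:three}
T^Q_N(f,g)=B_N(H_1f,H_2g)+B_N(L_1f,W_2g)+B_N(H_1f,L_2g).
\end{equation}

The last two terms are described by the symbols
\begin{equation*}
\nu_1(\xi)=\int_{1/2}^1e(-Nt\xi)\,dt,\qquad \nu_2(\xi)=\int_{1/2}^1e(-P(Nt)\xi)\,dt .
\end{equation*}
We have $\nu_j(0)=\frac12$, and integration by parts gives
\begin{equation}\label{e:nu}
|\nu_j(\xi)|\lesssim(1+N^{d_j}|\xi|)^{-1},\qquad|\xi\nu_j'(\xi)|\lesssim\min\{1,N^{d_j}|\xi|\}.
\end{equation}
Call $(l_1,\nu_2w_2)$ and $(\nu_1h_1,l_2)$ the \emph{model pairs}. For a sequence of vectors $a=(a_N)$, let $\norm a_{V}$ be the sum of $\sup_N|a_N|$ and the $\rho$-variation of $a$, where $\rho=2+c/6$.

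\begin{proposition}\label{p:linear}
Let $p\in\{p_1,p_2\}$, and let $m$ be a symbol in a model pair. Then
\begin{align}
\Bigl\lVert\Bigl(\sum_N|H_jf|^2\Bigr)^{1/2}\Bigr\rVert_p+\bigl\lVert\sup_N|\Pi_Q[m]f|\bigr\rVert_p&\lesssim Q^\epsilon\norm f_p,\label{e:linp}\\
\bigl\lVert\,\norm{f[m](x)}_V\bigr\rVert_{\ell^2_x}&\lesssim(\log Q)\norm f_2.\label{e:linV}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{e:nu}, each of the families $b=h_j$, $b=\nu_1h_1$ and $b=\nu_2w_2-\frac12l_2$ satisfies
\begin{equation}\label{e:Mik}
\sum_N\bigl(|b(\xi)|+|\xi b'(\xi)|\bigr)\lesssim\log Q .
\end{equation}
Lemma~\ref{l:IW}, applied to $\sum_N\pm b$, and Khintchine's inequality bound the square function of $\Pi_Q[b]f$ on $\ell^p$. Plancherel's theorem gives $\sum_N\norm{\,|f[b]|\,}_2^2\lesssim(\log Q)^2\norm f_2^2$. Square functions dominate both suprema and $V$ norms. So only $m=l_j$ remains.

For \eqref{e:linp}, let $D=Q!$. There are $O(Q^2)$ scales $N\le D$. By the Rademacher--Menshov inequality, the supremum over them is at most one term plus $O(\log Q)$ square functions. Each of these is formed from the increments of $L_jf$ along an increasing sequence of scales. Signed sums of such increments have symbols of bounded Mikhlin norm, so Lemma~\ref{l:IW} applies again. For $N>D$ the multiplier factors:
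\begin{equation*}
\sum_{\theta\in\Theta_Q}l_j(\xi-\theta)=\sum_{a\bmod D}l_j(\xi-a/D)\cdot\sum_{\theta\in\Theta_Q}\eta\bigl(4D(\xi-\theta)\bigr).
\end{equation*}
The second factor does not depend on $N$, and Lemma~\ref{l:IW} bounds it. The first has kernel $D\one_{D\Z}\check l_j$, and is dominated by the Hardy--Littlewood maximal function along $D\Z$.

For \eqref{e:linV}, note that $f_\theta[l_j]=\check l_j*f_\theta[\eta(Q^3\cdot)]$ on $\Z$, and that
\begin{equation*}
\sum_\theta\norm{f_\theta[\eta(Q^3\cdot)]}_2^2\le\norm f_2^2 .
\end{equation*}
Since $\rho>2$, smooth dyadic averages satisfy the $\rho$-variation inequality on $\ell^2$, see \cite[\S3]{B89}. Apply it for each $\theta$, and use Minkowski's inequality.
\end{proof}

Let $S(\theta,\theta')$ be the mean of $e(-\theta n-\theta'P(n))$ over a period. The arithmetic part of $B_N$ is the bilinear map
\begin{equation*}
\mathcal B_Q(a,b)(x)=\sum_{\theta,\theta'\in\Theta_Q}S(\theta,\theta')\,a_\theta\, b_{\theta'}\,e((\theta+\theta')x),
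\end{equation*}
which is bounded pointwise by $Q^2|a||b|$. For $\theta,\theta'\in\Theta_Q$ there is a period of length at most $Q^2$. Cutting the sum into blocks of that length shows that, for $N\ge Q^2$,
\begin{multline}\label{e:sum}
\frac1N\sum_{N/2<n\le N}e(-\theta n-\theta'P(n))\varphi(n)\\
=S(\theta,\theta')\int_{1/2}^1\varphi(Nt)\,dt+O\Bigl(Q^2\sup_{[N/2,N]}\bigl(N^{-1}|\varphi|+|\varphi'|\bigr)\Bigr).
\end{multline}

Write $\approx$ for equality at $x$, up to an error $O(Q^{-1}Mf(x)Mg(x))$. Inside $\mathcal B_Q(\cdot,\cdot)(x)$, vectors such as $f[m]$ are evaluated at $x$.

\begin{proposition}\label{p:approx}
For $N\ge Q^A$ we have
\begin{equation}\label{e:ap1}
\begin{split}
B_N(L_1f,W_2g)&\approx\mathcal B_Q(f[l_1],g[\nu_2w_2]),\\
B_N(H_1f,L_2g)&\approx\mathcal B_Q(f[\nu_1h_1],g[l_2]).
\end{split}
\end{equation}
These remain true if $\Theta_Q$ is replaced by $\Theta_{Q/2}$ and $u$ by $u/32$, with $v$ unchanged. For each model pair $(m_1,m_2)$,
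\begin{equation}\label{e:ap2}
\mathcal B_Q(f[m_1],g[m_2])\approx2B_{N_0}(\Pi_Q[m_1]f,\Pi_Q[m_2]g).
\end{equation}
\end{proposition}

\begin{proof}
Let $x\in\Z$ and $|y|\lesssim N^{d_j}$. Since $\check\eta$ is a Schwartz function, for $m=w_j$ and $m=l_j$ we have
\begin{equation}\label{e:slow}
|f_\theta[m](x+y)|\lesssim uMf(x),\qquad|f_\theta[m]'(x+y)|\lesssim u^2N^{-d_j}Mf(x).
\end{equation}
For $m=l_j$ the factor $u^2$ improves to $v^{-1}$. Multiplying $m$ by $\nu_j$ averages $f_\theta[m]$ over translates of size $O(N^{d_j})$. So \eqref{e:slow} also holds for $h_j$, $\nu_1h_1$ and $\nu_2w_2$.

Expand $B_N(L_1f,W_2g)(x)$ as a sum over at most $Q^4$ pairs $(\theta,\theta')$. Apply \eqref{e:sum} with
\begin{equation*}
\varphi(t)=f_\theta[l_1](x-t)\,g_{\theta'}[w_2](x-P(t)),
\end{equation*}
and then replace $f_\theta[l_1](x-Nt)$ by $f_\theta[l_1](x)$. The integral that is left equals $g_{\theta'}[\nu_2w_2](x)$. The total error is at most a multiple of
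\begin{equation*}
Q^4\bigl(Q^2u^3/N+u/v\bigr)Mf(x)Mg(x)\lesssim Q^{-1}Mf(x)Mg(x).
\end{equation*}
For the second line of \eqref{e:ap1}, freeze $g_{\theta'}[l_2]$ instead. Nothing changes for $\Theta_{Q/2}$ and $u/32$.

For \eqref{e:ap2}, use \eqref{e:sum} at scale $N_0$, and freeze both factors. By \eqref{e:slow} the error is at most a multiple of $Q^6(u^2/N_0+u^3N_0^k/N)Mf(x)Mg(x)$, which is acceptable.
\end{proof}

The difference $\mathcal B^\sharp=\mathcal B_Q-\mathcal B_{Q/2}$ is small, even under a supremum.

\begin{proposition}\label{p:chain}
For intervals $J$ of length $\Lambda$, and sequences of constant vectors $a_N$ and $b_N$,
\begin{equation*}
\bigl\langle\sup_N|\mathcal B^\sharp(a_N,b_N)|\bigr\rangle_J\lesssim Q^{-c/2}\norm a_V\norm b_V .
\end{equation*}
\end{proposition}

\begin{proof}
We first show that for single vectors,
\begin{equation}\label{e:small}
\langle|\mathcal B^\sharp(a,b)|\rangle_J\lesssim Q^{-c}|a||b|.
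\end{equation}
After modulating $a$ and $b$, we can take $J=[0,\Lambda)$. Let $\phi$ be a Schwartz function with $\phi\ge1$ on $[0,1]$, and with Fourier transform supported in $[-1,1]$. Set
\begin{equation*}
f(x)=\phi(x/\Lambda)\sum_{\theta\in\Theta_Q}a_\theta e(\theta x),
\end{equation*}
and define $g$ from $b$ in the same way. Let $f_0$ and $g_0$ be the partial sums over $\Theta_{Q/2}$. By \eqref{e:sum},
\begin{equation*}
\tfrac12\phi(x/\Lambda)^2\mathcal B^\sharp(a,b)=B_{N_0}(f-f_0,g)+B_{N_0}(f_0,g-g_0)+O(Q^{-1}|a||b|).
\end{equation*}
The Fourier transforms of $f-f_0$ and $g-g_0$ vanish within distance $Q^{-2}/2$ of $\Theta_{Q/2}$. By orthogonality, $f$, $f_0$ and $f-f_0$ have $\ell^2$ norm $O(\Lambda^{1/2}|a|)$, and similarly for $g$. Lemma~\ref{l:Weyl} now gives \eqref{e:small}.

Normalize $\norm a_V=\norm b_V=1$. A $2^{-i}$ separated subset of $\{a_N\}$ has $O(2^{i\rho})$ elements. Choose a maximal one for each $0\le i\le I$, where $2^I=Q^3$, and link each of its points to a nearest point of the preceding one. This gives
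\begin{equation*}
a_N=\sum_{i=0}^Ia_{N,i}+O(Q^{-3}),\qquad a_{N,i}\in\mathcal D_i,
\end{equation*}
where $\mathcal D_i$ consists of $O(2^{i\rho})$ vectors of length $O(2^{-i})$. Do the same for $b_N$, with sets $\mathcal E_i$. Then
\begin{equation*}
\sup_N|\mathcal B^\sharp(a_N,b_N)|\lesssim Q^{-1}+\sum_{i,i'\le I}\Bigl(\sum_{a\in\mathcal D_i}\sum_{b\in\mathcal E_{i'}}|\mathcal B^\sharp(a,b)|^2\Bigr)^{1/2}.
\end{equation*}
Apply Khintchine's inequality in $a$ and in $b$, and then \eqref{e:small}. The $(i,i')$ term has mean $O(Q^{-c}2^{(i+i')(\rho-2)/2})$ over $J$. The sum of these is $O(Q^{-c}Q^{3(\rho-2)})=O(Q^{-c/2})$.
\end{proof}

The first term of \eqref{e:three} needs a vector valued inequality. Positivity supplies it, as in \cite{NSW}.

\begin{proposition}\label{p:mid}
Suppose that $(\frac1{p_1},\frac1{p_2})$ is the midpoint of $(\frac1{s_1},\frac1{s_2})\in\mathbf M_P$ and $(\frac1{t_1},\frac1{t_2})\in\mathbf S_P$. Then
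\begin{equation*}
\bigl\lVert\sup_N|B_N(f_N,g_N)|\bigr\rVert_r\lesssim\Bigl\lVert\Bigl(\sum_N|f_N|^2\Bigr)^{1/2}\Bigr\rVert_{p_1}\Bigl\lVert\Bigl(\sum_N|g_N|^2\Bigr)^{1/2}\Bigr\rVert_{p_2}.
\end{equation*}
In particular, $(\frac1{p_1},\frac1{p_2})\in\mathbf S_P$.
\end{proposition}

\begin{proof}
Call the two square functions $\Phi$ and $\Gamma$, and normalize $\norm\Phi_{p_1}=\norm\Gamma_{p_2}=1$. Factor $|f_N|^2=\Phi^{p_1/s_1}f_N^1$, with $f_N^1=0$ where $\Phi=0$. Then $\sum_Nf^1_N=\Phi^{p_1/t_1}$, so $\sum_N\norm{f_N^1}_{t_1}^{t_1}\le1$. Factor $|g_N|^2=\Gamma^{p_2/s_2}g^1_N$ in the same way. By Cauchy--Schwarz,
\begin{equation*}
\sup_N|B_N(f_N,g_N)|^2\le B_*(\Phi^{p_1/s_1},\Gamma^{p_2/s_2})\cdot\sup_NB_N(f^1_N,g^1_N).
\end{equation*}
Let $\frac1s=\frac1{s_1}+\frac1{s_2}$ and $\frac1t=\frac1{t_1}+\frac1{t_2}$. The first factor has $\ell^s$ norm $O(1)$. For the second, H\"older's inequality in $N$ gives
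\begin{equation*}
\bigl\lVert\sup_NB_N(f^1_N,g^1_N)\bigr\rVert_t^t\lesssim\sum_N\norm{f^1_N}_{t_1}^t\norm{g^1_N}_{t_2}^t\le1.
\end{equation*}
Since $\frac2r=\frac1s+\frac1t$, the Proposition follows.
\end{proof}

\section{Proof}\label{s:proof}

We work with indicator functions. Let $B$ be $B_*$ or $B_N$. Suppose that $B(\one_F,\one_G)\ge\lambda$ on a finite nonempty set $E$, and put
\begin{equation*}
\alpha=|F|/|E|,\qquad\beta=|G|/|E|.
\end{equation*}
Restricted weak type at $(\frac1{p_1},\frac1{p_2})$ means that always $\lambda\lesssim\alpha^{1/p_1}\beta^{1/p_2}$. By the multilinear Marcinkiewicz theorem \cite{GLLZ}, which allows $r<1$, the operator is bounded at every interior point of the convex hull of the points of restricted weak type. By Theorem~\ref{t:KMT}, the open triangle $\mathbf Q(\frac12)$ is contained in $\mathbf M_P$.

\begin{proof}[Proof of Theorem~\ref{t:same}]
Let $z=(\frac1{p_1},\frac1{p_2})$ be the midpoint of a point of $\mathbf M_P$ and a point of $\mathbf S_P$. We will show that for all $\epsilon>0$ and all large dyadic $Q$,
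\begin{gather}
B_*(f,g)\le M_1+M_2,\notag\\
\text{where}\quad\norm{M_1}_r\lesssim Q^\epsilon\norm f_{p_1}\norm g_{p_2}\label{e:M1}\\
\text{and}\quad\norm{M_2}_1\lesssim Q^{-c/3}\norm f_2\norm g_2.\label{e:M2}
\end{gather}

Let us first see that this is enough. Take $f=\one_F$ and $g=\one_G$. One of $M_1$, $M_2$ is at least $\lambda/2$ on half of $E$. So
\begin{equation*}
\lambda\lesssim Q^\epsilon X+Q^{-c/3}Y,\qquad\text{where}\quad X=\alpha^{1/p_1}\beta^{1/p_2},\quad Y=(\alpha\beta)^{1/2}.
\end{equation*}
If $Y>X$, choose $Q^{\epsilon+c/3}\simeq Y/X$. If $Y\le X$, use the bound $\lambda\lesssim Y$ of Theorem~\ref{t:KMT}. In both cases
\begin{equation*}
\lambda\lesssim X^{1-\tau}Y^\tau,\qquad\tau=\frac{\epsilon}{\epsilon+c/3}.
\end{equation*}
Thus $B_*$ is of restricted weak type at points arbitrarily close to $z$. Interpolating with $\mathbf Q(\frac12)$ shows that $z$ is in the closure $\overline{\mathbf M_P}$.

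By continuity, for each $z_1\in\mathbf S_P$ the map $z_0\mapsto\frac12(z_0+z_1)$ sends $\overline{\mathbf M_P}$ into itself. Its iterates converge to $z_1$, so $\mathbf S_P\subset\overline{\mathbf M_P}$. The set $\mathbf M_P$ is convex, by H\"older's inequality applied inside the average $B_N$. Therefore it has the same interior as its closure, and the Theorem follows.

\smallskip
It remains to construct the two terms. With $T_N^Q$ as in \eqref{e:T}, they are
\begin{equation*}
M_1=\sup_N|T^Q_N(f,g)|,\qquad M_2=\sup_N|B_N(f,g)-T^Q_N(f,g)|.
\end{equation*}

We begin with $M_1$. By Proposition~\ref{p:mid}, $z\in\mathbf S_P$. This handles the $O(\log Q)$ scales $N<Q^A$. For the other scales we use \eqref{e:three}. Its first term satisfies \eqref{e:M1} by Proposition~\ref{p:mid} and \eqref{e:linp}. By Proposition~\ref{p:approx}, and the positivity of $B_{N_0}$, each of the other two terms is at most
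\begin{equation*}
2B_{N_0}\bigl(\sup_N|\Pi_Q[m_1]f|,\ \sup_N|\Pi_Q[m_2]g|\bigr)+O(Q^{-1}Mf\cdot Mg),
\end{equation*}
for a model pair $(m_1,m_2)$. Only the single average $B_{N_0}$ appears here. So $z\in\mathbf S_P$ and \eqref{e:linp} finish the proof of \eqref{e:M1}.

\smallskip
We come to $M_2$. For fixed $N$, we have $T^Q_N=B_N$ once $Q$ is large. By telescoping, \eqref{e:M2} follows from
\begin{equation}\label{e:diff}
\bigl\lVert\sup_N|T^Q_N(f,g)-T^{Q/2}_N(f,g)|\bigr\rVert_1\lesssim Q^{-c/3}\norm f_2\norm g_2 .
\end{equation}
Let $\widetilde w_j(\xi)=\eta(32N^{d_j}\xi/u)$ be the wide cutoffs at height $Q/2$, and $\widetilde W_j=\Pi_{Q/2}[\widetilde w_j]$. Set $U_N=B_N-T_N^{Q/2}$. For $N\ge(Q/2)^A$,
\begin{equation*}
U_N(f,g)=B_N(f-\widetilde W_1f,g)+B_N(\widetilde W_1f,g-\widetilde W_2g).
\end{equation*}
So Lemma~\ref{l:Weyl} gives
\begin{equation}\label{e:U}
\norm{U_N(f,g)}_1\lesssim Q^{-c}\norm f_2\norm g_2.
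\end{equation}
The difference in \eqref{e:diff} is zero for $N<(Q/2)^A$. For the $A$ scales $(Q/2)^A\le N<Q^A$ it equals $U_N(f,g)$, and \eqref{e:U} applies. For $N\ge Q^A$ we have $\widetilde W_jW_j=\widetilde W_j$, so the difference is
\begin{equation*}
U_N(W_1f,W_2g)=U_N(H_1f,H_2g)+U_N(L_1f,W_2g)+U_N(H_1f,L_2g).
\end{equation*}

The first of these terms can be summed over the scales. By \eqref{e:U}, Cauchy--Schwarz and Plancherel,
\begin{equation*}
\sum_N\norm{U_N(H_1f,H_2g)}_1\lesssim Q^{-c}(\log Q)\norm f_2\norm g_2.
\end{equation*}
For the other two, use \eqref{e:ap1} with $\Theta_Q$ and with $\Theta_{Q/2}$:
\begin{align*}
U_N(L_1f,W_2g)&\approx\mathcal B^\sharp(f[l_1],g[\nu_2w_2])+\mathcal B_{Q/2}(f[l_1],g[\nu_2(w_2-\widetilde w_2)]),\\
U_N(H_1f,L_2g)&\approx\mathcal B^\sharp(f[\nu_1h_1],g[l_2])+\mathcal B_{Q/2}(f[\nu_1(w_1-\widetilde w_1)],g[l_2]).
\end{align*}
The errors in $\approx$ are acceptable in \eqref{e:diff}. By \eqref{e:nu}, the symbols $\nu_j(w_j-\widetilde w_j)$ are $O(1/u)$, and their supports have bounded overlap as $N$ varies. Bound $\mathcal B_{Q/2}$ by $Q^2|a||b|$. Use Plancherel on the factor with this small symbol, and \eqref{e:linV} on the other factor. The $\mathcal B_{Q/2}$ terms then contribute $O(Q^2u^{-1}\log Q)\norm f_2\norm g_2$ to \eqref{e:diff}.

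We are left with $\mathcal B^\sharp(a_N(x),b_N(x))(x)$, where $a_N=f[m_1]$ and $b_N=g[m_2]$ for a model pair. Partition $\Z$ into intervals $J$ of length $\Lambda$. Let $x_J$ minimize $\norm{a(x)}_V\norm{b(x)}_V$ over $x\in J$. By \eqref{e:slow}, replacing $a_N(x)$ and $b_N(x)$ by their values at $x_J$ changes the expression by at most a multiple of
\begin{equation*}
Q^4u^3\Lambda N^{-1}Mf(x)Mg(x)\le Q^{-1}Mf(x)Mg(x),\qquad x\in J.
\end{equation*}
After this replacement, Proposition~\ref{p:chain} bounds the $\ell^1$ norm of the supremum by a multiple of
\begin{equation*}
Q^{-c/2}\sum_x\norm{a(x)}_V\norm{b(x)}_V\lesssim Q^{-c/2}(\log Q)^2\norm f_2\norm g_2.
\end{equation*}
The last step is \eqref{e:linV}. This proves \eqref{e:diff}.
\end{proof}

For single averages, let $R(n)=P(n)-n$, and consider the linear operator
\begin{equation*}
C_Nf(y)=\frac1N\sum_{N/2<n\le N}f(y-R(n)),\qquad\text{so that}\quad\sum_xB_N(f,g)(x)=\sum_yf(y)\,C_Ng(y).
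\end{equation*}
Write $\sigma=\sigma_k$, and note that $\sigma\le\frac1k$. The next estimate is of $\ell^p$-improving type, with the minor arc contribution kept as a separate term. For the squares, a closely related High/Low argument is in \cite{HLY}.

\begin{lemma}\label{l:L2}
Let $\delta>0$, and suppose that $|F\cap I|\le\delta N^k$ for all intervals $I$ of length $N^k$. Then, for small $\epsilon>0$,
\begin{equation*}
\norm{C_N\one_F}_2^2\lesssim\bigl(\delta^{\frac2k-\epsilon}+N^{-2\sigma+\epsilon}\bigr)|F|.
\end{equation*}
\end{lemma}

\begin{proof}
We can assume that $\delta\le1$ and that $N$ is large. Let $c_N$ be the multiplier of $C_N$. We claim that for every $\xi$ there is a fraction $a/q$ with
\begin{equation}\label{e:cN}
|c_N(\xi)|\lesssim N^{-\sigma+\epsilon}+q^{-1/k}\bigl(1+N^k|\xi-a/q|\bigr)^{-1}.
\end{equation}
For a large constant $K=K(P)$, Dirichlet's theorem gives a reduced fraction with $q\le KN^{k-1}$ and $|\xi-a/q|\le(KqN^{k-1})^{-1}$. Weyl's inequality \cite[Lemma 2.4]{V}, and its improvement from Vinogradov's mean value theorem \cite[Theorem 5]{B17}, state that
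\begin{equation*}
|c_N(\xi)|\lesssim N^\epsilon(q^{-1}+N^{-1}+qN^{-k})^\sigma .
\end{equation*}
This gives \eqref{e:cN} if $q>N$. If $q\le N$, then by \cite[Lemma 4.4]{Ba},
\begin{equation*}
c_N(\xi)=\frac1q\sum_{n\bmod q}e(-aR(n)/q)\int_{1/2}^1e\bigl(-(\xi-a/q)R(Nt)\bigr)\,dt+O(q^{1-\frac1k+\epsilon}N^{-1}).
\end{equation*}
The normalized complete sum is $O(q^{-1/k})$ by \cite{St}, and the integral is estimated as in \eqref{e:nu}. So \eqref{e:cN} holds.

Split at the height $Q=\min\{1/\delta,N\}$. With $\Psi(\xi)=\sum_{j\in\Z}(1+N^{2k}(\xi+j)^2)^{-1}$,
\begin{equation*}
|c_N(\xi)|^2\lesssim N^{-2\sigma+\epsilon}+Q^{-2/k}+\sum_{q\le Q}q^{-2/k}\sum_{a\bmod q}\Psi(\xi-a/q).
\end{equation*}
The first two terms form the High part, and they are acceptable by Plancherel. The Low part is the last sum. Its kernel at $n\in\Z$ is
\begin{equation*}
\pi N^{-k}e^{-2\pi|n|/N^k}\sum_{q\le Q,\ q\mid n}q^{1-2/k}\lesssim N^{-k}e^{-|n|/N^k}Q^{1-2/k}\tau_Q(n),
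\end{equation*}
where $\tau_Q(n)$ is the number of $q\le Q$ that divide $n$. The point $n=0$ contributes at most a multiple of $N^{-k}Q^{2-2/k}|F|\le N^{-1}|F|$. For the other points, and any integer $s\ge1$, we have
\begin{equation*}
\sum_{0<|n|\le Z}\tau_Q(n)^s\le\sum_{q_1,\dotsc,q_s\le Q}\frac{2Z}{\operatorname{lcm}(q_1,\dotsc,q_s)}\lesssim ZQ^\epsilon,
\end{equation*}
by the divisor bound. H\"older's inequality and the hypothesis on $F$ then give
\begin{equation*}
\sum_{\substack{y'\in F\\0<|y-y'|\le jN^k}}\tau_Q(y-y')\lesssim jN^k\delta^{1-1/s}Q^\epsilon,\qquad y\in\Z,\ j\ge1.
\end{equation*}
Sum this over $j$ with weight $e^{-j}$, and over $y\in F$. The result is a contribution of $O(Q^{1-2/k+\epsilon}\delta^{1-1/s}|F|)$. Since $Q\le1/\delta$, the Lemma follows on taking $s$ large and renaming $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:single}]
Suppose that $B_N(\one_F,\one_G)\ge\lambda>0$ on $E$. The function $NB_N(\one_F,\one_G)$ takes integer values, so we can assume that $\lambda\ge1/N$. This is what absorbs the minor arc term. Summing over $E$ shows that $\lambda\le\min\{1,\alpha,\beta\}$.

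Fix $K\ge1$ with $|P(n)|\le KN^k$ for all $1\le n\le N$. By Markov's inequality, the set
\begin{equation*}
E'=\bigl\{x\in E\;:\;|F\cap[x-2KN^k,x+2KN^k]|\le10K\alpha N^k\bigr\}
\end{equation*}
contains at least half of $E$. Let $F'$ consist of the points of $F$ within distance $KN^k$ of $E'$. Then $B_N(\one_F,\one_G)=B_N(\one_{F'},\one_G)$ on $E'$, and $F'$ satisfies the hypothesis of Lemma~\ref{l:L2} with $\delta=10K\alpha$. A convolution operator and its adjoint give the same $\ell^2$ norms, so
\begin{equation*}
\tfrac12\lambda|E|\le\sum_y\one_{F'}(y)\,C_N\one_G(y)\le\norm{C_N\one_{F'}}_2|G|^{1/2}.
\end{equation*}
The same argument applies with $F$ and $G$ interchanged. Using $1/N\le\lambda$, we conclude that
\begin{equation}\label{e:key}
\lambda^2\lesssim\alpha\beta\bigl(\min\{\alpha,\beta\}^{\frac2k-\epsilon}+\lambda^{2\sigma-\epsilon}\bigr).
\end{equation}

If $k=2$, then $2\sigma=1$, and the first term in the parentheses dominates the second. Hence $B_N$ is of restricted weak type at $(1-\frac\epsilon2,\frac12)$ and at $(\frac12,1-\frac\epsilon2)$.

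If $k\ge3$, then \eqref{e:key} gives $\lambda^2\lesssim(\alpha\beta)^{1+\frac1k-\frac\epsilon2}$ or $\lambda^{2-2\sigma+\epsilon}\lesssim\alpha\beta$. We have $\sigma\le\frac1{k+1}$, that is, $\gamma_k\le\frac12+\frac1{2k}$. As $\lambda\le1$, it follows that $\lambda\lesssim(\alpha\beta)^\gamma$ for every $0<\gamma<\gamma_k$.

All constants are independent of $N$. Interpolation with $\mathbf Q(\frac12)$ gives $\mathbf R_k\subset\mathbf S_P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ergodic}]
For the shift on $\Z$, the maximal function $A_*(f,g)=\sup_N|A_N(f,g)|$ is at most a multiple of $B_*(|f|,|g|)$. So \eqref{e:max} holds on $\Z$, by Theorems~\ref{t:same} and~\ref{t:single}. Calder\'on's transference argument \cite{C} carries it to $X$. That argument uses only Fubini's theorem and H\"older's inequality with exponents $p_1/r$ and $p_2/r$, so it is valid for $r<1$.

Approximate $f$ in $L^{p_1}$ by $f_0\in L^{p_1}\cap L^2$, and $g$ in $L^{p_2}$ by $g_0\in L^{p_2}\cap L^2$. By Theorem~\ref{t:KMT}, $A_N(f_0,g_0)$ converges almost everywhere. So the limiting oscillation of $A_N(f,g)$ is at most
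\begin{equation*}
2A_*(f-f_0,g)+2A_*(f_0,g-g_0).
\end{equation*}
By \eqref{e:max}, this can be made arbitrarily small in $L^r$.
\end{proof}

\section{Complements to the Main Theorems}\label{s:complements}

Theorem~\ref{t:same} is sharp up to the boundary, since $\mathbf M_P\subset\mathbf S_P$. For $P(n)=n^2$, the condition $p_2>1$ in Corollary~\ref{c:ergodic} is necessary as well. Take $f=1$ on a probability space, and take for $g\in L^1$ the function of Buczolich and Mauldin \cite{BM}, whose averages along the squares diverge.

In higher degrees, $\mathbf S_P$ need not be the whole square. Here is an arithmetic form of an example in \cite{LX}. Let $P(n)=n+n^k$, let $d$ be a power of two, and take $N\ge2d^k$. For $Z$ much larger than $N^k$, set $F=G=d^k\Z\cap[0,Z]$. If $d\mid x$ and $n\equiv x\pmod{d^k}$, then $d^k$ divides both $x-n$ and $x-P(n)$. So $B_N(\one_F,\one_G)\gtrsim d^{-k}$ at about $Z/d$ points. A uniform bound forces
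\begin{equation*}
d^{-k}(Z/d)^{1/r}\lesssim(Z/d^k)^{1/r},\qquad\text{that is,}\quad r\ge\frac{k-1}k.
\end{equation*}
For $P(n)=n+n^3$, the critical value of $p_1=p_2$ therefore lies between $\frac43$ and $\frac32$.

For $P(n)=n^2$ we know of no example that excludes any point of the open square. By Theorem~\ref{t:same}, the pointwise theorem for all $p_1,p_2>1$ would follow from the single scale bound $\lambda\lesssim(\alpha\beta)^{1-\epsilon}$. A test case is the following. Let $F,G\subset[0,N^2]$ have about $N^{4/3}$ elements each, and let $E$ be the set of $x$ for which
\begin{equation*}
x-n\in F\quad\text{and}\quad x-n^2\in G\qquad\text{for some }N/2<n\le N.
\end{equation*}
Is $|E|\lesssim N^{11/6+\epsilon}$? At this size, \eqref{e:key} gives nothing better than the trivial bound $N^2$.

\end{document}
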